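\documentclass{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\BT{{\mathbb T}}

\begin{document}
\title{Parabolic subgroups and formality of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Artin groups need not be formal, even after passing to a subgroup
of finite index. We determine the sets of labels and the dimensions for which
all Artin groups are formal. In particular there is a non-formal irreducible
Artin group whose labels are $2$ and $3$. We also obtain non-trivial Massey
products of every order.
\end{abstract}
\maketitle

\section{Introduction}

Let $(m_{s,t})_{s,t\in S}$ be a Coxeter matrix on a finite set $S$. We call its
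off-diagonal entries the \emph{labels}. The associated Artin group is
$$B=\biggl\langle S\ \biggl|\ \underbrace{sts\cdots}_{m_{s,t}}=
\underbrace{tst\cdots}_{m_{s,t}}\ \text{ for } s\ne t,\ m_{s,t}\ne\infty
\biggr\rangle .$$
Adding the relations $s^2=1$ gives the Coxeter group $W$, and the kernel of
$B\to W$ is the pure Artin group $P$. For $I\subseteq S$ we write $B_I$ and $W_I$
for the standard parabolic subgroups and we set $P_I=P\cap B_I$. The subset $I$
is \emph{spherical} if $W_I$ is finite. The \emph{dimension} of $B$ is the
largest cardinality of a spherical subset. The group $B$ is of \emph{type FC} if
every subset without an infinite label is spherical.

Digne, Godelle and Michel \cite{DGM} study a retraction from $B$ to $B_I$ which
comes from work of Godelle, Paris, Charney and Blufstein. Their conjecture on
minimal parabolic subgroups has since been proved in \cite{OpenAI2}. Our starting
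point is another feature of this retraction. Its restriction $P\to P_I$ is a
morphism, so $H^*(P)\to H^*(P_I)$ is onto. On $B$ it is not a morphism in
general, and $H^*(B)\to H^*(B_I)$ need not be onto. We shall see that this
failure of surjectivity produces Massey products.

Cohomology has rational coefficients throughout. A connected space is
\emph{formal} if its algebra of polynomial differential forms is connected to its
cohomology algebra by a zigzag of quasi-isomorphisms (see \cite{FHT}). A group is
formal if its classifying space is. By the $K(\pi,1)$ theorem \cite{OpenAI1},
every Artin group has a classifying space which is the quotient by $W$ of a
hyperplane complement in a convex domain. Complements of finite complex
arrangements are formal by a theorem of Brieskorn \cite{Brieskorn}, and it follows
that Artin groups of spherical type are formal. So are right-angled Artin groups
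\cite{NR}. Kapovich and Millson \cite{KM} proved that \emph{every} Artin group is
$1$-formal, that is, its Malcev Lie algebra has a quadratic presentation.

These results suggest that all Artin groups could be formal. We show that they
are not, and we find exactly which restrictions on the labels ensure formality.

\begin{proposition}\label{intro1}
Let $L\subseteq\{2,3,\ldots\}\cup\{\infty\}$. The following are equivalent.
\begin{enumerate}
\item Every Artin group with labels in $L$ is formal.
\item Every Artin group with labels in $L$ has a formal subgroup of finite index.
\item Either $2\notin L$, or $L$ contains no odd integer.
\end{enumerate}
More precisely (Proposition~\ref{two labels}), for every odd $p\ge3$ there is an
irreducible Artin group of rank $10$, with labels $2$ and $p$, which has no formal
subgroup of finite index.
\end{proposition}

Artin groups of dimension at most $2$ are formal, as a consequence of \cite{KM}
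(see Proposition~\ref{dim2}). This bound cannot be improved.

\begin{proposition}[Proposition~\ref{dim3}]\label{intro2}
There is an Artin group of type FC, of rank $6$ and dimension $3$, with a
non-trivial triple Massey product in $H^3$. None of its subgroups of finite index
is formal.
\end{proposition}

Our last result shows that the failure of formality is not limited to triple
products. We denote by $\mathcal Z_K$ the moment-angle complex of a simplicial
complex $K$; its definition is recalled in Section~\ref{moment}.

\begin{proposition}\label{intro3}
For every finite flag complex $K$ there is an Artin group of type FC whose
classifying space maps, by an integral homology equivalence, to a space having
$\mathcal Z_K$ as a homotopy retract. Consequently, for every $n\ge3$ some Artin
group has a non-trivial $n$-fold Massey product.
\end{proposition}

Massey products in moment-angle complexes were found by Baskakov
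\cite{Baskakov}, and studied by Denham and Suciu \cite{DS} and by Limonchenko
\cite{Limonchenko}. The use of a union of coordinate subproducts in
Section~\ref{massey} comes from that theory. What is new here is its realisation
by parabolic subgroups, and the passage to finite labels.

Our results concern cohomology only. They do not settle the main group-theoretic
questions on general Artin groups, such as linearity or automaticity, and we do
not decide whether all pure Artin groups are formal.

In Section~\ref{salvetti} we recall what we need about the Salvetti complex. In
Section~\ref{massey} we compute a Massey product, which we apply to Artin groups
in Section~\ref{nonformal}. Section~\ref{formal} deals with the formal cases and
ends the proof of Proposition~\ref{intro1}. Proposition~\ref{intro3} is proved in
Section~\ref{moment}.

\section{Parabolic subcomplexes}\label{salvetti}

The Salvetti complex $X$ of $B$ \cite{Salvetti} has fundamental group $B$. It has
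one cell $e_T$ of dimension $|T|$ for each spherical subset $T$. For
$I\subseteq S$ the cells $e_T$ with $T\subseteq I$ form a subcomplex $X_I$, which
is the Salvetti complex of $B_I$. We use the following facts.
\begin{enumerate}
\item[(S1)] If $I$ and $J$ are disjoint and all labels between them are $2$, then
$X_{I\cup J}=X_I\times X_J$.
\item[(S2)] If some labels $m_{s,t}$ are replaced by $\infty$, the new Salvetti
complex is the subcomplex of $X$ formed by the cells $e_T$ such that $T$ contains
none of these pairs $\{s,t\}$.
\item[(S3)] Let $W_T(q)=\sum_{w\in W_T}q^{\ell(w)}$. The cellular boundary is
\cite{Salvetti,DCS}
$$\partial e_T=\sum_{s\in T}\pm\,\frac{W_T(q)}{W_{T\setminus\{s\}}(q)}
\biggr|_{q=-1}\,e_{T\setminus\{s\}} .$$
\item[(S4)] The complex $X$ is aspherical.
\end{enumerate}
The first two facts are immediate from the construction of $X$. Fact (S4) is
\cite[Theorem~1.1]{OpenAI1}. We need it in this generality only for the case
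$p=3$ of Proposition~\ref{two labels}. All our other groups are of type FC, or
have no irreducible spherical subset of cardinality $3$, and for those (S4) is in
\cite{CD} and \cite{Charney} respectively.

We write $e^T$ for the cellular cochain dual to $e_T$. An \emph{odd pair} is a
subset $\{s,t\}$ with $s\neq t$ and $m_{s,t}$ an odd integer.

\begin{lemma}\label{odd}
\begin{enumerate}
\item If $E$ is an odd pair, then $e^E$ is a cocycle. We denote its class by
$[E]\in H^2(X)$.
\item Let $E$ and $F$ be disjoint odd pairs. If $E\cup F$ is not spherical, then
$[E][F]=0$. Otherwise $[E][F]$ is represented by a multiple of $e^{E\cup F}$.
\item Assume that all finite labels are odd, and let $\Lambda$ be the graph on
$S$ whose edges are the odd pairs. Then $\dim X\le2$ and
$H^2(X)\simeq H^1(\Lambda)$. Moreover $[E]\ne0$ if $E$ lies on a cycle of
$\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
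We have $W_T(q)=\prod_i(1+q+\cdots+q^{d_i-1})$, where the $d_i$ are the degrees
of $W_T$. Its order of vanishing at $-1$ is thus the number of even degrees. This
number is $1$ for an odd pair. It is at least $2$ for each of the finite types
$A_3$, $B_3$, $H_3$ and $I_2(m)\times A_1$, $m\geq2$, of rank $3$. Hence (1)
follows from (S3).

For $F\subseteq S$ let $X^F=\bigcup_{s\in F}X_{S\setminus\{s\}}$. The cells
outside $X^F$ are the $e_T$ with $T\supseteq F$. The class $[E]$ comes from
$H^2(X,X^E)$, and $[F]$ comes from $H^2(X,X^F)$. So their product comes from
$H^4(X,X^{E\cup F})$. The only $4$-cell that can lie outside $X^{E\cup F}$ is
$e_{E\cup F}$, whence (2).

A finite Coxeter group of rank $3$ has a label $2$, so $\dim X\le 2$ in (3). By
(S3), or from the presentation, we have $\partial e_{\{s\}}=0$ and
$\partial e_{\{s,t\}}=\pm(e_{\{s\}}-e_{\{t\}})$. In degrees $1$ and $2$ the chain
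complex of $X$ is therefore that of $\Lambda$, shifted by one.
\end{proof}

\section{A Massey product}\label{massey}

Let $\xi,u,\eta$ be homogeneous cohomology classes with $\xi u=0$ and $u\eta=0$.
The Massey product $\langle\xi,u,\eta\rangle$ is a coset of $\xi H^*+H^*\eta$ in
degree $|\xi|+|u|+|\eta|-1$. A Massey product is \emph{non-trivial} if it is
defined and does not contain $0$. A formal space has no non-trivial Massey
product. For a map $f$ we have
$f^*\langle\xi,u,\eta\rangle\subseteq\langle f^*\xi,f^*u,f^*\eta\rangle$. So a
Massey product which is defined, and which becomes non-trivial on a subspace, is
non-trivial.

\begin{lemma}\label{transfer}
If a group $G$ has a non-trivial triple Massey product, then so has every
subgroup $H$ of finite index.
\end{lemma}
\begin{proof}
Let $\mu$ be an element of the non-trivial product $\langle\xi,u,\eta\rangle$.
Let $r$ be the restriction to $H$ and let $\tau$ be the transfer. If
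$0\in\langle r\xi,ru,r\eta\rangle$, then $r\mu=(r\xi)v+v'(r\eta)$ for some
$v,v'\in H^*(H)$. The projection formula gives
$[G:H]\,\mu=\xi\,\tau(v)+\tau(v')\,\eta$. Hence $0\in\langle\xi,u,\eta\rangle$, a
contradiction.
\end{proof}

Let $Q$ be a connected finite complex which is the union of two subcomplexes
$Q_1$ and $Q_2$, and set $Q_0=Q_1\cap Q_2$. Let $Z$ and $Z'$ be connected finite
complexes of positive dimension, each with a base vertex $*$. We consider the
following subcomplex of $Q\times Z\times Z'$:
\begin{equation}\label{Y}
Y=(Q\times *\times *)\cup(Q_1\times Z\times *)\cup(Q_2\times *\times Z')\cup
(Q_0\times Z\times Z').
\end{equation}
A class on one of the three factors and its pull-back to $Y$ are denoted by the
same letter.

\begin{lemma}\label{key}
Let $u\in H^2(Q)$ be a non-zero class which vanishes on $Q_1$ and on $Q_2$. Let
$\xi\in H^{\dim Z}(Z)$ and $\eta\in H^{\dim Z'}(Z')$ be non-zero. Then
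$\langle\xi,u,\eta\rangle$ is non-trivial in $H^*(Y)$.
\end{lemma}
\begin{proof}
We may replace the complexes by simplicial sets. Let $A(\cdot)$ be the functor of
polynomial forms, and let $\bar A(Z)$ and $\bar A(Z')$ be the ideals of forms
vanishing at the base point. Restriction of forms to a subcomplex is onto. Hence
\begin{multline*}
M=A(Q)\ \oplus\ \bigl(A(Q_1)\otimes\bar A(Z)\bigr)\ \oplus\
\bigl(A(Q_2)\otimes\bar A(Z')\bigr)\\
\oplus\ \bigl(A(Q_0)\otimes\bar A(Z)\otimes\bar A(Z')\bigr)
\end{multline*}
is a quotient of the differential graded algebra $A(Q)\otimes A(Z)\otimes A(Z')$.
The kernel of this quotient map vanishes on each of the four pieces in \eqref{Y}.
So the product of the pull-backs induces a morphism $M\to A(Y)$.

Filter $Y$ by adding its four pieces in order. On the relative terms of this
filtration, the morphism is given by the K\"unneth maps for
$$Q,\qquad Q_1\times(Z,*),\qquad Q_2\times(Z',*),\qquad
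Q_0\times(Z,*)\times(Z',*).$$
It is therefore a quasi-isomorphism, and we may compute in $M$.

Choose closed forms $\upsilon\in A(Q)$, $x\in\bar A(Z)$ and $y\in\bar A(Z')$
representing $u$, $\xi$ and $\eta$. Write $\upsilon|_{Q_1}=d\alpha$ and
$\upsilon|_{Q_2}=d\beta$. In $M$ we have $\upsilon x=d(\alpha\otimes x)$ and
$\upsilon y=d(\beta\otimes y)$. So the Massey product is defined, and up to sign
it contains
$$\mu=\bigl[\alpha|_{Q_0}-\beta|_{Q_0}\bigr]\otimes\xi\otimes\eta .$$

Let $\delta:H^*(Q_0)\to H^{*+1}(Q)$ be the Mayer--Vietoris coboundary. Let
$\lambda$ be the projection of $H^*(M)$ on its fourth summand
$H^*(Q_0)\otimes\tilde H^*(Z)\otimes\tilde H^*(Z')$, followed by
$\delta\otimes1\otimes1$. By the definition of $\delta$ we have
$$\lambda(\mu)=\pm\, u\otimes\xi\otimes\eta\ne0.$$

Since $\xi$ has top degree, $\xi\,\tilde H^*(Z)=0$. The fourth component of an
element of $\xi H^*(M)$ thus comes from the third summand, and lies in
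$H^*(Q_2)|_{Q_0}\otimes\xi\otimes\tilde H^*(Z')$. As $\delta$ kills the classes
restricted from $Q_2$, the map $\lambda$ vanishes on $\xi H^*(M)$. By symmetry it
vanishes on $H^*(M)\eta$. Hence $\mu\notin\xi H^*(M)+H^*(M)\eta$.
\end{proof}

\begin{remark}\rm
A class $u$ as in the lemma exists if and only if the map
$H^1(Q_1)\oplus H^1(Q_2)\to H^1(Q_0)$ is not onto. When these are Salvetti
complexes, this requires that the parabolic subgroup $\pi_1(Q_0)$ be a retract,
in the category of groups, neither of $\pi_1(Q_1)$ nor of $\pi_1(Q_2)$.
\end{remark}

\section{Non-formal Artin groups}\label{nonformal}

Fix an odd integer $p\ge3$. In this section $Q$ is the Salvetti complex on
$\{a,b,c,d\}$ for the labels
\begin{equation}\label{square}
m_{a,c}=m_{c,b}=m_{b,d}=m_{d,a}=p,\qquad m_{a,b}=m_{c,d}=\infty .
\end{equation}
We let $Q_1$ and $Q_2$ be its parabolic subcomplexes on $\{a,c,b\}$ and
$\{a,d,b\}$, so that $Q=Q_1\cup Q_2$. The graph of odd pairs is a square for $Q$,
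and a path for $Q_1$ and for $Q_2$. By Lemma~\ref{odd}(3) we have
$H^2(Q_1)=H^2(Q_2)=0$, and the class $u=[\{a,c\}]$ is non-zero. Thus $u$ satisfies
the assumption of Lemma~\ref{key}.

\begin{proposition}\label{dim3}
Let $B$ be the Artin group on $\{a,b,c,d,x,y\}$ with the labels \eqref{square},
with $m_{x,d}=m_{y,c}=\infty$, and with all other labels equal to $2$. Then $B$
is of type FC and of dimension $3$, and it has a non-trivial triple Massey
product in $H^3(B)$. No subgroup of finite index of $B$ is formal.
\end{proposition}
\begin{proof}
The maximal subsets without an infinite label are
$$\{a,c,x\},\ \{b,c,x\},\ \{a,d,y\},\ \{b,d,y\},\ \{a,x,y\},\ \{b,x,y\},$$
and they are spherical. This gives the type and the dimension. By (S1) the
Salvetti complex of $B$ is the complex \eqref{Y}, where $Z$ and $Z'$ are the
circles corresponding to $x$ and $y$. We conclude by (S4) and by
Lemmas~\ref{key} and~\ref{transfer}.
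\end{proof}

If the labels of an irreducible Artin group are $2$ and $p$, then its generators
are all conjugate and $H^1(B)$ has dimension $1$. The classes dual to $x$ and $y$
are no longer available. We replace them by classes of degree $2$ carried by
triangles of odd pairs.

\begin{proposition}\label{two labels}
Let $B$ be the Artin group on
$$S=\{a,b,c,d,x_1,x_2,x_3,y_1,y_2,y_3\}$$
in which the label $p$ is carried by
\begin{itemize}
\item the pairs $\{a,c\}$, $\{c,b\}$, $\{b,d\}$ and $\{d,a\}$,
\item all pairs in $\{d,x_1,x_2,x_3\}$,
\item all pairs in $\{c,y_1,y_2,y_3\}$,
\end{itemize}
and in which all other labels are $2$. Then $B$ is irreducible and has a
non-trivial triple Massey product in $H^5(B)$. No subgroup of finite index of $B$
is formal.
\end{proposition}
\begin{proof}
The Coxeter graph is connected, so $B$ is irreducible. In $H^2(X)$ we consider
the classes
$$\xi=[\{x_1,x_2\}],\qquad u=[\{a,c\}],\qquad\eta=[\{y_1,y_2\}].$$

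We first check that $\langle\xi,u,\eta\rangle$ is defined. The three labels of
$\{c,y_1,y_2\}$ are equal to $p$, so $\{a,c,y_1,y_2\}$ is not spherical. By
Lemma~\ref{odd}(2) we get $u\eta=0$.

Let $U=\{a,x_1,x_2\}$. By the same lemma, $\xi u$ is represented by a multiple of
$e^{U\cup\{c\}}$. We compute the coboundary of $e^U$ with (S3), by looking at
$U\cup\{r\}$ for each $r\notin U$.
\begin{itemize}
\item If $r$ is $d$ or $x_3$, the three labels of $\{r,x_1,x_2\}$ are equal to
$p$, so $U\cup\{r\}$ is not spherical.
\item If $r$ is $b$ or some $y_i$, then $r$ commutes with all elements of $U$. The
quotient in (S3) is $1+q$, which vanishes at $-1$.
\item If $r=c$, the quotient is $1+q+\cdots+q^{p-1}$. Its value at $-1$ is $1$,
since $p$ is odd.
\end{itemize}
The coboundary of $e^U$ is therefore $\pm e^{U\cup\{c\}}$, and $\xi u=0$.

We now replace by $\infty$ the labels of the pairs $\{a,b\}$, $\{c,d\}$,
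$\{d,x_i\}$ and $\{c,y_i\}$, for $i=1,2,3$. By (S2) this gives a subcomplex $Y$
of $X$. By (S1) it is the complex \eqref{Y}, with $Z=X_{\{x_1,x_2,x_3\}}$ and
$Z'=X_{\{y_1,y_2,y_3\}}$. The cellular cocycles defining $\xi$, $u$ and $\eta$
restrict on $Y$ to the pull-backs of the corresponding cocycles on $Z$, $Q$ and
$Z'$. By Lemma~\ref{odd}(3), the complexes $Z$ and $Z'$ have dimension $2$, and
$\xi|_Z$ and $\eta|_{Z'}$ are non-zero.

By Lemma~\ref{key} the Massey product is non-trivial on $Y$. Since it is defined
on $X$, it is non-trivial on $X$. We conclude by (S4) and Lemma~\ref{transfer}.
\end{proof}

\section{Formal Artin groups}\label{formal}

The first case is a combination of known results.

\begin{proposition}\label{dim2}
An Artin group of dimension at most $2$ is formal.
\end{proposition}
\begin{proof}
The complex $X$ is $1$-formal by \cite{KM}, and $H^i(X)=0$ for $i\ge3$. By
\cite{Macinic}, a $k$-formal space whose cohomology vanishes in degrees at least
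$k+2$ is formal.
\end{proof}

The second case uses the model which is known for right-angled Artin groups
\cite{NR}.

\begin{proposition}\label{even}
An Artin group without an odd label is formal.
\end{proposition}
\begin{proof}
For $T\subseteq S$ let $\BT^T$ be the corresponding coordinate subtorus of
$(S^1)^S$. Let $N$ be the union of the $\BT^T$ for $T$ spherical. Like $X$, it has
one cell for each spherical subset.

We extend the identity of the $1$-skeleton to a map $f:X\to N$ such that
$f(X_T)\subseteq\BT^T$ for all spherical $T$. The extension over a $2$-cell exists
because a braid relation of even length holds in $\BZ^2$. The extension over a
higher cell exists because $\BT^T$ is aspherical.

If $T=\{s,t\}$ has label $2k$, the relator lifts to a loop in the plane which
bounds $k$ unit squares, all with the same orientation. So $X_T\to\BT^T$ is an
isomorphism on $H_1$ and has degree $\pm k$ on $H_2$. Hence it is a rational
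homology equivalence.

A finite irreducible Coxeter group of rank at least $3$ has a label $3$. So the
irreducible components of any spherical $T$ have at most two elements. Since
$\BT^T$ is aspherical, $X_T\to\BT^T$ is homotopic to the product of the maps for
these components, and it is a rational homology equivalence too. By induction on
the number of cells and the Mayer--Vietoris sequence, so is $f$.

It remains to see that $N$ is formal. Let $\omega_s\in A(N)$ be the pull-back of
the volume form of the circle indexed by $s$. If $T$ is not spherical, then
$\prod_{s\in T}\omega_s$ vanishes on each torus of $N$, so it is zero. The classes
of the other products form a basis of $H^*(N)$. The $\omega_s$ therefore generate
a subalgebra with zero differential, whose inclusion in $A(N)$ is a
quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{intro1}]
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{two labels}.
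Assume (3). If $2\notin L$, an Artin group with labels in $L$ has dimension at
most $2$ and we apply Proposition~\ref{dim2}. Otherwise $L$ contains no odd
integer and we apply Proposition~\ref{even}.
\end{proof}

\section{Retraction to a moment-angle complex}\label{moment}

Let $K$ be a simplicial complex on $\{1,\ldots,m\}$ and let $(C,D)$ be a pair of
complexes. The polyhedral product $(C,D)^K$ is the subcomplex of $C^m$ formed by
the points $(z_i)$ such that $\{i\mid z_i\notin D\}$ is a face of $K$, possibly
empty. This construction is functorial for maps and homotopies of pairs. The
moment-angle complex is $\mathcal Z_K=(D^2,S^1)^K$.

\begin{proof}[Proof of Proposition~\ref{intro3}]
Let $B$ be the Artin group on $\{a_i,b_i,c_i\mid 1\le i\le m\}$ with the labels
$$m_{a_i,c_i}=m_{b_i,c_i}=3,\qquad m_{a_i,b_i}=\infty,\qquad
m_{c_i,c_j}=\infty\ \text{ if }\{i,j\}\notin K,$$
and with all other labels equal to $2$. A subset without an infinite label has
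components of type $A_1$ or $A_2$, so $B$ is of type FC.

Let $C$ be the Salvetti complex on one triple $\{a,b,c\}$, and let $D\subset C$ be
the wedge of the circles $a$ and $b$. Since $K$ is flag, (S1) gives $X=(C,D)^K$.

Let $C'$ be obtained from $D$ by attaching a disc along $ab^{-1}$. It is homotopy
equivalent to a circle. We extend the identity of $D$ to a map $f:C\to C'$ which
sends the loop $c$ to the loop $a$; this is possible because both braid relations
then hold in $\pi_1(C')=\BZ$. The boundaries of the two $2$-cells of $C$ are
$\pm(a-c)$ and $\pm(b-c)$. So $C$ has the integral homology of a circle, with
$H_1$ generated by $a$, and $f$ is an integral homology equivalence. By the
K\"unneth formula and the Mayer--Vietoris sequence, so is the induced map
$$X=(C,D)^K\longrightarrow(C',D)^K .$$

The characteristic map of the disc is a map of pairs $i:(D^2,S^1)\to(C',D)$.
Collapsing the circle $b$ gives a map $D\to S^1$. As $D^2$ is contractible, it
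extends to a map of pairs $r:(C',D)\to(D^2,S^1)$. The composite $ri$ has degree
$1$ on $S^1$, so it is homotopic to the identity as a map of pairs. Hence
$\mathcal Z_K$ is a homotopy retract of $(C',D)^K$. We keep the notation $i$ and
$r$ for the induced maps.

Finally, let $n\ge3$. By \cite{Limonchenko} there is a flag complex $K$ such that
$H^*(\mathcal Z_K)$ has a non-trivial Massey product
$\langle v_1,\ldots,v_n\rangle$. The product
$\langle r^*v_1,\ldots,r^*v_n\rangle$ is defined. It does not contain $0$, since
$i^*$ maps it into $\langle v_1,\ldots,v_n\rangle$. The homology equivalence above
carries it to a non-trivial $n$-fold Massey product in $H^*(X)=H^*(B)$.
\end{proof}

\end{document}
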